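\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,euscript}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exm}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Af}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\EuScript A}
\newcommand{\cB}{\EuScript B}
\newcommand{\cC}{\EuScript C}
\newcommand{\cD}{\EuScript D}
\newcommand{\cK}{\EuScript K}
\newcommand{\cY}{\EuScript Y}
\newcommand{\Db}{\cD^b}
\newcommand{\Ds}{\cD^{\mathrm{sg}}}
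\newcommand{\Kt}{K^{\mathrm{top}}}
\newcommand{\Kv}{K^{\mathrm{van}}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\onn}{\text{ on }}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}

\title{Vanishing $K$-theory of equivariant singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Blanc's topological $K$-theory to $2$-periodic dg categories. The extension is a spectrum with a monodromy operator, whose homotopy fixed points are Blanc's invariant. For the equivariant matrix factorizations of an arbitrary function, we identify it with the equivariant $K$-theory of the vanishing cycles, integrally and together with the monodromy. This removes quasihomogeneity from a theorem of Brown and Dyckerhoff. We also remove the numerical hypothesis from their theorem on complete intersections.
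\end{abstract}

\tableofcontents

\section{Introduction}

Let $f$ be a function on a smooth complex variety $X$, with zero fiber $X_0$. Milnor's theory \cite{Mil} studies the singularities of $X_0$ by comparing it with a nearby fiber, and by moving that fiber once around the origin. Both operations are encoded in the space
\[
\wt X=\{(x,\theta)\in X\times\RR : f(x)\in e^{2\pi i\theta}\,\RR_{\ge0}\}
\]
and its open subset $\wt X^\circ$ where $f\ne0$. The cohomology of this pair is the vanishing cohomology of $f$, and $\theta\mapsto\theta+1$ induces the monodromy $T$. If a compact Lie group $M$ acts on $X$ preserving $f$, we may use representable equivariant $K$-theory instead, and form the spectrum
\[
\Phi_M(X,f):=K_M(\wt X,\wt X^\circ).
\]

The algebraic counterpart of this construction is the dg singularity category of $X_0$, or equivalently the category $\MF(X,f)$ of matrix factorizations. Blanc's functor $\Kt$ \cite{Bla} assigns a topological $K$-theory spectrum to any complex dg category, so one can try to pass from the algebra back to the topology. Brown and Dyckerhoff \cite[Theorem 1.3]{BD} did this for a quasihomogeneous polynomial $f$ of degree $d$ on $\CC^N$. They showed that the category of \emph{graded} matrix factorizations satisfies
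\begin{equation}\label{eq:BD}
\Kt(\MF^\ZZ(f))\simeq K_{\mu_d}(\CC^N,F_f),\qquad F_f=f^{-1}(1).
\end{equation}
A general function admits no grading, and $\Kt$ of the ungraded category sees only the fixed points of the monodromy. For the $E_8$ singularity it is zero.

In this work, we show that the lost information is stored in the $2$-periodic structure of $\MF(X,f)$. Sections~\ref{sec:dg}--\ref{sec:mf} collect background. In Section~\ref{sec:van} we construct an invariant of $2$-periodic dg categories, and in Section~\ref{sec:main} we compute it for singularity categories.

\medskip
{\bf Results.} Put $\Lambda=\CC[u^{\pm1}]$, with $u$ in cohomological degree $2$. The \emph{vanishing $K$-theory} of a dg category $\cC$ over $\Lambda$ is
\[
\Kv(\cC):=\Sigma^{-1}\colim_{k}\ \colim_{[n]\in\Delta^{\mathrm{op}}}\ \Kt\bigl(\cC\otimes_\Lambda\MF(\Af^{n+1},-(a_0\cdots a_n)^k)\bigr),
\]
where the positive integers $k$ are ordered by divisibility. Its general properties are as follows (Theorem~\ref{thm:general} below).

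\begin{thm}\label{intro:general}
The $\KU$-module $\Kv(\cC)$ has a natural automorphism $T$, and:
\begin{enumerate}
\item $\Kv$ is Morita invariant, preserves filtered colimits, and takes localization sequences to exact triangles;
\item for every dg category $\cD$ over $\CC$, there is a natural equivalence $\Kv(\cD\otimes\Lambda)\simeq\Kt(\cD)$, under which $T$ is the identity;
\item for every $\cC$, there is a natural exact triangle
\[
\Kt(\cC)\lra\Kv(\cC)\xrightarrow{\,T-1\,}\Kv(\cC)\xrightarrow{+1};
\]
\item every element of $\pi_*\Kv(\cC)$ is killed by a power of $T^k-1$, for some $k\ge1$.
\end{enumerate}
\end{thm}

Let $G$ be a complex reductive group with maximal compact subgroup $M$. We call a $G$-scheme \emph{locally affine} if it is covered by invariant affine open subsets. This holds for all affine $G$-schemes, for quasi-projective schemes if $G$ is finite, and for smooth schemes if $G$ is trivial or a torus. Our main result is the following (Theorem~\ref{thm:main} below).

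\begin{thm}\label{intro:main}
Let $X$ be a smooth locally affine $G$-scheme, and let $f$ be any invariant function on $X$. There is a natural equivalence of spectra, compatible with the monodromy operators,
\[
\Kv(\MF_G(X,f))\xrightarrow{\ \simeq\ }\Phi_M(X,f).
\]
\end{thm}

The function $f$ need not be homogeneous or proper, and its singularities need not be isolated. By Theorem~\ref{intro:general}(2), the equivalence \eqref{eq:BD} is the special case in which $f$ is quasihomogeneous and $G=\mu_d$ (Example~\ref{ex:BD}). For isolated singularities, we obtain:

\begin{cor}\label{intro:isolated}
Let $f\colon(\CC^N,0)\to(\CC,0)$ be a holomorphic germ with an isolated critical point and Milnor fiber $F$. Then
\[
\Kv(\MF(\CC[[x_1,\dots,x_N]],f))\simeq\Sigma^{-1}\wt K(F),
\]
compatibly with monodromy. Its homotopy groups are the Milnor lattice $\wt H^{N-1}(F;\ZZ)$ in degrees congruent to $N$ modulo $2$, and zero in the other degrees.
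\end{cor}

The two other main theorems of \cite{BD} are special cases of a single exact triangle (Theorem~\ref{thm:ci} below).

\begin{thm}\label{intro:ci}
Let $Y$ be an affine $G$-scheme with a regular sequence of semi-invariant functions, viewed as an equivariant map $s\colon Y\to E=\CC^c$. Let $Z$ be the zero scheme of $s$, and suppose that $Y^\circ=Y\smallsetminus Z$ is smooth. Put $Y^{\log}=\{(y,v)\in Y\times E: |v|=1,\ s(y)\in\RR_{\ge0}v\}$. There is a canonical exact triangle
\[
K_M(Y^{\log},Y^\circ)\lra\Kt(\Ds_G(Z))\lra\Kt(\Ds_G(Y))\xrightarrow{+1}.
\]
\end{thm}

For $G=\Gm$ this contains \cite[Theorem 1.2]{BD}. It also gives \cite[Theorem 1.1]{BD} without the assumption that the sum of the degrees of the equations is at most the sum of the weights.

Several earlier results relate singularity categories to vanishing cycles. Efimov \cite{Efi} recovered the vanishing cohomology with complex coefficients, and its monodromy, from periodic cyclic homology and its connection. Blanc--Robalo--To\"en--Vezzosi \cite{BRTV} identified the $\ell$-adic realization of the singularity category with the inertia invariant vanishing cycles. P\u{a}durariu--Toda \cite{PT} computed $\Kt$ of matrix factorizations in terms of monodromy invariant vanishing cycles. Pippi \cite{Pip} computed motivic and $\ell$-adic realizations for zero loci of higher codimension, and Theorem~\ref{intro:ci} is an equivariant topological relative of these computations. See also \cite{Bro,Sho} for topological classes attached to individual matrix factorizations.

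The closest predecessor of Theorem~\ref{intro:main} is due to Beraldo and Pippi \cite{BP}. Over a strictly henselian trait, they obtain vanishing cohomology with $\mathbb Q_\ell$-coefficients and its inertia action from a colimit of relative singularity categories, indexed by the ramified extensions of the trait. The idea of performing ramified base change through the $2$-periodic structure is theirs. What is new here is the recovery of the whole integral, genuinely equivariant $K$-theory spectrum with its monodromy, by an invariant of all $2$-periodic dg categories. Ramified covers alone do not achieve this (Remark~\ref{rem:kummer}). We supplement them by a cosimplicial torus, as Ayoub does in his construction of motivic nearby cycles \cite{Ayo}; our monomial potentials are a partial compactification of his diagram. We do not construct products on $\Kv$, or a natural Chern character to $\Lambda$-linear periodic cyclic homology.

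\section{Differential graded categories}\label{sec:dg}

\subsection{Preliminaries}

Schemes are separated and of finite type over $\CC$. We use the same letter for a scheme and for its space of complex points. We work in the $\infty$-category of small dg categories up to Morita equivalence, so quotients are idempotent completed. An unadorned tensor product of dg categories is taken over $\CC$. A \emph{$2$-periodic dg category} is a dg category over $\Lambda$. Tensoring with a fixed dg category preserves localization sequences.

For a $G$-scheme $Y$, we write $\Db_G(Y)$ and $\Perf_G(Y)$ for the dg categories of equivariant coherent and perfect complexes, and $\Ds_G(Y)$ for their quotient. We add ``on $Z$'' to impose support on a closed subset $Z$. Limits and colimits of spectra are homotopy limits and colimits. If $F$ is a spectrum with an automorphism $T$, then $F^{h\ZZ}$ is the fiber of $T-1$.

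\subsection{Topological $K$-theory of dg categories}

For a dg category $\cD$, let $\underline K(\cD)$ be the presheaf $S\mapsto K(\cD\otimes\OO(S))$ of nonconnective algebraic $K$-theory spectra on affine schemes. Let $|-|$ be the colimit preserving symmetric monoidal functor on presheaves of spectra that sends a scheme to the suspension spectrum of its complex points. Blanc defines $\Kt(\cD)=|\underline K(\cD)|[\beta^{-1}]$, where $\beta$ is the Bott class.

We use the following facts from \cite[Theorem 1.1 and \S\S3--4]{Bla}. The functor $\Kt$ takes values in $\KU$-modules, is compatible with products, preserves filtered colimits, and takes localization sequences to exact triangles. It sends $\Perf(S)$ to the topological $K$-theory of $S$. The functor $|-|$ inverts $\Af^1$-equivalences and \'etale local equivalences, and it depends only on the restriction of a presheaf to smooth affine schemes. In particular, $\Kt(\cD)\simeq\Kt(\cD\otimes\CC[t])$.

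Realizing the evaluation map of presheaves $\underline K(\cD\otimes\OO(S))\wedge S_+\to\underline K(\cD)$ gives a map
\[
\ev_S\colon\Kt(\cD\otimes\OO(S))\lra\Map(S,\Kt(\cD)),
\]
natural in $\cD$ and in the affine scheme $S$.

\begin{lem}\label{lem:graded}
Suppose that the morphism complexes of $\cB$ carry an additional grading by nonnegative weights, compatible with composition. Let $\cB_0$ be the weight zero subcategory. Then $\Kt(\cD\otimes\cB_0)\to\Kt(\cD\otimes\cB)$ is an equivalence for all $\cD$.
\end{lem}

\begin{proof}
Multiplying morphisms of weight $j$ by $t^j$ is an $\Af^1$-homotopy from the retraction onto $\cB_0$ to the identity.
\end{proof}

\begin{lem}\label{lem:descent}
Let $\cB$ be a dg category over $\CC[\lambda^{\pm1}]$. Suppose that its base change along $\lambda\mapsto\nu^{-k}$ is identified with $\cD\otimes\CC[\nu^{\pm1}]$, so that the Galois group $\mu_k$ acts diagonally for some action on $\cD$. Then pullback and evaluation induce an equivalence
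\[
\Kt(\cB)\lra\Map(\CC^*,\Kt(\cD))^{h\mu_k}.
\]
\end{lem}

\begin{proof}
The category $\Perf(\Af^1\onn0)$ is generated by an object whose endomorphism algebra is exterior on one generator. Lemma~\ref{lem:graded} and localization therefore show that the product map
\[
\Kt(\cD)\otimes_{\KU}\Kt(\Perf(\Gm))\lra\Kt(\cD\otimes\OO(\Gm))
\]
is an equivalence. Since $\ev_{\Gm}$ respects products and is an equivalence for $\cD=\CC$, it is an equivalence for all $\cD$.

The quotient $\CC^*/\mu_k$ is a circle up to homotopy, and the action is free. So the target in the lemma is a finite limit of copies of $\Kt(\cD)$, and we may check the claim after localizing at a prime $p$. The invariant $\Kt_{(p)}$ has $L_1^f$-local values, because they are $p$-local $\KU$-modules. Every localizing invariant with such values satisfies finite Galois descent, by \cite{CMNN} and \cite[Theorem 5.39]{CM}.
\end{proof}

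\section{A theorem of Halpern-Leistner and Pomerleano}\label{sec:HLP}

We write $K_M$ for representable equivariant $K$-theory \cite[Chapter XIV]{May}, evaluated on the weak $M$-homotopy type of a space. For any equivariant map $B'\to B$, the fiber of $K_M(B)\to K_M(B')$ is denoted by $K_M(B,B')$.

\begin{thm}\label{thm:comparison}
For locally affine $G$-schemes $Y$, there is a natural equivalence
\[
\rho_Y\colon\Kt(\Perf_G(Y))\lra K_M(Y).
\]
For affine $S$ with trivial action, it identifies $\ev_S$ with the equivalence $K_M(Y\times S)\simeq\Map(S,K_M(Y))$.
\end{thm}

For smooth $Y$ this is due to Halpern-Leistner and Pomerleano \cite[Theorem 2.10]{HLP}. The singular case follows from Hoyois' cdh descent theorem; we give the deduction in Appendix~\ref{app}. By equivariant localization \cite{KR}, we get
\begin{equation}\label{eq:supports}
\Kt(\Perf_G(Y\onn Z))\simeq K_M(Y,Y\smallsetminus Z)
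\end{equation}
whenever $Y$ is affine and $Z$ is cut out by semi-invariant functions. We also have d\'evissage:
\begin{equation}\label{eq:devissage}
\Kt(\Db_G(Z))\xrightarrow{\ \simeq\ }\Kt(\Db_G(Y\onn Z))
\end{equation}
for any invariant closed subscheme $Z$. Indeed, Quillen's d\'evissage applies to $Z\times S\subseteq Y\times S$ for every smooth affine $S$.

On the topological side we need the following form of excision.

\begin{lem}\label{lem:excision}
Let $\pi\colon B'\to B$ be a proper equivariant map of locally compact semialgebraic $M$-spaces. Suppose that $\pi$ is a homeomorphism over the complement of a closed invariant semialgebraic subset $A$. Then $B$ is the equivariant homotopy pushout of $A\leftarrow\pi^{-1}A\to B'$. In particular, $K_M(B,B')\simeq K_M(A,\pi^{-1}A)$.
\end{lem}

\begin{proof}
The fixed sets of any closed subgroup satisfy the same hypotheses, so we may ignore $M$. The map $A\sqcup B'\to B$ is a proper surjection, hence a quotient map. Thus $B$ is the ordinary pushout. The inclusion $\pi^{-1}A\subseteq B'$ is a cofibration, by semialgebraic triangulation.
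\end{proof}

\section{$\ZZ/2$-graded matrix factorizations}\label{sec:mf}

Let $X$ be a smooth affine $G$-scheme, let $f$ be an invariant function, and let $X_0$ be its derived zero locus. The objects of $\MF_G(X,f)$ are $\ZZ/2$-graded equivariant vector bundles with an invariant odd endomorphism of square $f$. The usual complexes of invariant morphisms make it a $2$-periodic dg category.

We need a model for its relation with $X_0$ that is functorial in $(X,f)$. Let $\cK_G(X,f)$ be the following dg category over $\CC[u]$. An object is a triple $(P,d,h)$, where $P$ is a bounded $\ZZ$-graded equivariant vector bundle, and $d,h$ are invariant endomorphisms of degrees $1,-1$ with
\[
d^2=h^2=0,\qquad dh+hd=f.
\]
The morphism complex is $\Hom_X(P,P')^G[u]$, with differential $[d+uh,-]$.

\begin{prop}\label{prop:koszul}
\begin{enumerate}
\item There is an equivalence $\cK_G(X,f)\simeq\Db_G(X_0)$, compatible with pullback. The objects on which $u$ is nilpotent are the perfect complexes, and $(P,d,h)\mapsto(P,d+h)$ induces an equivalence $\cK_G(X,f)[u^{-1}]\simeq\MF_G(X,f)$.
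\item Let $g$ be a function on a smooth affine scheme $V$ with trivial action. Then the tensor product
\[
\cK_G(X,f)\otimes_{\CC[u]}\cK(V,g)\lra\cK_G(X\times V,f+g)
\]
is a Morita equivalence onto the subcategory of objects supported on $X_0\times V_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is the theorem of Eisenbud and Orlov in the form given in \cite{Pre} and \cite[\S2]{BRTV}. The argument is unaffected by $G$, because equivariant vector bundles on $X$ are projective. We recall it. A triple $(P,d,h)$ is a dg module over the Koszul algebra $\OO_X[\epsilon]$ of $X_0$, with $\epsilon$ acting by $h$. As $X$ is smooth, truncating a projective resolution puts every coherent complex in this form. The natural resolution of $P$ by the shifts $\OO_X[\epsilon]\otimes P[2j]$, $j\ge0$, computes derived morphisms as the complex above. The cone of $u$ on $P$ is a shift of the perfect complex $\OO_X[\epsilon]\otimes P$. Conversely, $u$ is nilpotent on a perfect complex, whose endomorphism complex is bounded. The last functor is fully faithful by inspection, and every matrix factorization comes from a triple with two terms.

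The functor in (2) is an isomorphism on morphism complexes. It is the external product followed by pushforward from $X_0\times V_0$. External products generate $\Db_G(X_0\times V_0)$ by \cite[\S4.2]{DG}, and pushforwards generate the category with supports.
\end{proof}

Taking $g=0$ in (2) gives $\MF_G(X,f)\otimes\OO(S)\simeq\MF_G(X\times S,f)$ for smooth affine $S$. If $X$ is only locally affine, the $\CC[u]$-linear structures in (1) glue, and we set $\MF_G(X,f)=\Db_G(X_0)[u^{-1}]$. Its underlying dg category is $\Ds_G(X_0)$.

\section{Vanishing $K$-theory of $2$-periodic dg categories}\label{sec:van}

\subsection{The construction}

Let $A$ be a commutative monoid in schemes or in spaces. A map $\alpha\colon[p]\to[n]$ induces the map $A^{p+1}\to A^{n+1}$ whose $j$th coordinate is the product of the coordinates indexed by $\alpha^{-1}(j)$. This defines a cosimplicial object $A^{\bullet+1}$, coaugmented by the unit.

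\begin{lem}\label{lem:split}
For every contravariant functor $E$ with values in spectra, restriction to the unit gives an equivalence $\colim_{\Delta^{\mathrm{op}}}E(A^{\bullet+1})\simeq E(\mathrm{pt})$. Hence any homomorphism $A'\to A$ induces an equivalence on these colimits.
\end{lem}

\begin{proof}
Forgetting the zeroth coordinate is an extra codegeneracy.
\end{proof}

Let $I$ be the product of the divisibility poset of positive integers with $\Delta^{\mathrm{op}}$. It is weakly contractible. For $(k,[n])\in I$, we fix the following notation:
\begin{itemize}
\item $V_n=\Af^{n+1}$, with coordinates $a_0,\dots,a_n$, and $w_k=(a_0\cdots a_n)^k$;
\item $V_n^\circ=\Gm^{n+1}$ and $Z_n=V_n\smallsetminus V_n^\circ$;
\item $H_{k,n}=\{\nu\in V_n^\circ:w_k(\nu)=1\}$;
\item $L^\theta_{k,n}=\{c\in\RR^{n+1}:k\sum_jc_j=\theta\}$ for $\theta\in\RR$, and $e(c)=(e^{2\pi ic_j})_j\in V_n^\circ$.
\end{itemize}
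These are diagrams indexed by $I^{\mathrm{op}}$. The cosimplicial maps come from the multiplicative monoid $\Af^1$ and the additive monoid $\RR$. The maps from level $kl$ to level $k$ are $a_j\mapsto a_j^l$ and $c_j\mapsto lc_j$. All these maps respect the potentials $w_k$ and commute with $e$. Pullback therefore makes
\[
\cA_{k,n}:=\MF(V_n,-w_k),\qquad F_{k,n}(\cC):=\Kt(\cC\otimes_\Lambda\cA_{k,n})
\]
into functors on $I$.

The group $H_{k,n}$ acts on $(V_n,w_k)$ by multiplication, and $e$ maps the affine space $L^1_{k,n}$ into $H_{k,n}$. Pulling back along the action, and omitting indices, we get
\begin{equation}\label{eq:T}
T\colon F\lra\Kt(\cC\otimes_\Lambda\cA\otimes\OO(H))\xrightarrow{\ev}\Map(H,F)\xrightarrow{e^*}\Map(L^1,F)\xleftarrow{\ \simeq\ }F.
\end{equation}
Every arrow is a map of $I$-diagrams. For fixed $(k,n)$, evaluation at $(1/k,0,\dots,0)\in L^1$ shows that $T$ is homotopic to the map induced by $a_0\mapsto e^{2\pi i/k}a_0$. Thus $T$ is an equivalence, and $T^k$ is the identity on $\pi_*F_{k,n}$.

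\begin{defn}
The \emph{vanishing $K$-theory} of a $2$-periodic dg category $\cC$ is
\[
\Kv(\cC)=\Sigma^{-1}\colim_IF_{k,n}(\cC).
\]
Its \emph{monodromy} is the automorphism induced by \eqref{eq:T}.
\end{defn}

The recipe \eqref{eq:T} applies to any $I$-diagram of dg categories with compatible algebraic actions of the groups $H_{k,n}$, and it is natural for equivariant functors. We denote all of the resulting operators by $T$.

\subsection{Comparison with Blanc's invariant}

\begin{prop}\label{prop:periodization}
There is a natural equivalence $\Kv(\cD\otimes\Lambda)\simeq\Kt(\cD)$ under which $T$ is the identity.
\end{prop}

\begin{proof}
Let $Z_{k,n}$ be the scheme $\{w_k=0\}$. Proposition~\ref{prop:koszul} gives exact triangles
\[
\Kt(\cD\otimes\Perf(Z_{k,n}))\lra\Kt(\cD\otimes\Db(Z_{k,n}))\lra F_{k,n}(\cD\otimes\Lambda),
\]
natural in $I$ and compatible with $T$. By Lemma~\ref{lem:graded}, pullback along the invariant map $Z_{k,n}\to\mathrm{pt}$ identifies the first term with the constant diagram $\Kt(\cD)$, on which $T$ is the identity. It remains to show that the second term has zero colimit.

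Pushforward $\Db(Z_{k,n})\to\Perf(V_n\onn Z_n)$ is natural in $I$, since it is the functor that forgets $h$ and sets $u=0$. We claim that it induces an equivalence on $\Kt(\cD\otimes-)$. Filter both categories by support, using the torus orbits in $Z_n$. Let $O$ be the orbit on which exactly the coordinates in $J\ne\varnothing$ vanish. The corresponding functor of subquotients is $\OO(O)$ tensored with
\[
\Db\bigl(\{\textstyle\prod_{j\in J}a_j^k=0\}\onn0\bigr)\lra\Db(\Af^J\onn0).
\]
Both sides are generated by the residue field. Its derived endomorphism algebra is graded by scaling, with $\CC$ in weight zero and all other weights of the same sign. Lemma~\ref{lem:graded} identifies both subquotients, compatibly, with $\Kt(\cD\otimes\OO(O))$. This proves the claim.

Finally, $\Kt(\cD\otimes\Perf(V_n\onn Z_n))$ is the fiber of restriction from $V_n$ to $V_n^\circ$. Its colimit over $\Delta^{\mathrm{op}}$ vanishes by Lemma~\ref{lem:split}, applied to $\Gm\subset\Af^1$.
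\end{proof}

\begin{prop}\label{prop:wang}
There is a natural equivalence $\Kt(\cC)\simeq\Kv(\cC)^{h\ZZ}$.
\end{prop}

\begin{proof}
Let $\lambda$ be the coordinate of $\Gm$, and put
\[
F'_{k,n}=\Kt\bigl(\cC\otimes_\Lambda\MF(V_n\times\Gm,-\lambda w_k)\bigr).
\]
Replacing $h$ by $\lambda h$ identifies $\cA_{k,n}\otimes\CC[\lambda^{\pm1}]$ with $\MF(V_n\times\Gm,-\lambda w_k)$, in such a way that the two periodicity operators differ by the factor $\lambda$. Since $\Lambda[\lambda^{\pm1}]=\Lambda\otimes\Lambda$, the latter category is $\Lambda\otimes\cA_{k,n}$, with $\Lambda$ acting on the first factor. Hence $F'_{k,n}\simeq\Kt(\cC\otimes\cA_{k,n})$, naturally in $I$. Proposition~\ref{prop:periodization}, applied to the dg category underlying $\cC$, gives $\Sigma^{-1}\colim_IF'\simeq\Kt(\cC)$. It now suffices to find an equivalence of diagrams $F'\simeq F^{h\ZZ}$.

Consider the square of $I^{\mathrm{op}}$-diagrams
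\[
\xymatrix@C=1.4in{
V\times H\ar[r]^-{(a,\nu)\mapsto\nu a}\ar[d] & V\ar[d]^{\lambda=1}\\
V\times V^\circ\ar[r]^-{(a,\nu)\mapsto(\nu a,\ w(\nu)^{-1})} & V\times\Gm .
}
\]
The potential $-\lambda w$ pulls back to $-w(a)$ at the three other corners. Let $L^{[0,1]}$ be the union of the $L^\theta$ for $0\le\theta\le1$. Pullback, evaluation and restriction along $e$ give
\[
F'\lra F\times_{\Map(H,F)}\Map(V^\circ,F)\lra F\times_{\Map(L^0\sqcup L^1,F)}\Map(L^{[0,1]},F).
\]
The spaces $L^0$, $L^1$ and $L^{[0,1]}$ are contractible. The map $F\to\Map(L^1,F)\simeq F$ is $T$. The map $F\to\Map(L^0,F)\simeq F$ is the identity, because $0\in L^0$ is a natural base point with $e(0)=1$. So the last term is $F^{h\ZZ}$.

To see that this map is an equivalence, fix $(k,n)$. Restrict $\nu$ to the subgroup $\{(\nu_0,1,\dots,1)\}$, and restrict $L^{[0,1]}$ to the segment from $0$ to $(1/k,0,\dots,0)$. The bottom arrow of the square now trivializes the family of potentials over the Galois cover $\lambda=\nu_0^{-k}$, with diagonal action of $\mu_k$. The segment maps to a fundamental arc for $\mu_k$ acting on $S^1$. Our map is therefore the equivalence of Lemma~\ref{lem:descent}.
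\end{proof}

\begin{thm}\label{thm:general}
The functor $\Kv$ has properties {\rm(1)--(4)} of Theorem~\ref{intro:general}.
\end{thm}

\begin{proof}
Property (1) holds for each $F_{k,n}$ and passes to colimits. Properties (2) and (3) are the last two propositions. For (4), any homotopy class comes from a finite skeleton of some $F_{k,\bullet}$. This skeleton has a finite $T$-equivariant filtration whose quotients are shifts of retracts of the $F_{k,n}$, and $T^k-1$ vanishes on their homotopy groups.
\end{proof}

\section{Vanishing $K$-theory of equivariant singularity categories}\label{sec:main}

\subsection{The Milnor fibration}

Let $X$ be a smooth affine $G$-scheme with an invariant function $f$. The quotient $\wt X/\ZZ$ is the real oriented blow-up of $X$ along $f$. We need the monodromy theorem in equivariant $K$-theory. The proof is the one given by A'Campo's model of the Milnor fibration \cite{AC2}.

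\begin{prop}\label{prop:quasiunipotent}
For some $k\ge1$, the operator $T^k-1$ is nilpotent on $\pi_*\Phi_M(X,f)$.
\end{prop}

\begin{proof}
The components on which $f$ vanishes identically contribute trivial monodromy, so we discard them. Choose an equivariant log resolution that is an isomorphism over $X^\circ=\{f\ne0\}$. After blowing up strata if necessary, the divisor of $f$ is a normal crossings divisor $\sum m_iD_i$, with each $D_i$ smooth and invariant, and $m_i>0$.

Let $B$ be the fiber product, over the resolution, of the real oriented blow-ups along the $D_i$. It is an $M$-manifold with corners, and its interior is $X^\circ$. The phase $f/|f|$ extends to $B$, giving a proper map $B\to\wt X/\ZZ$ that is a homeomorphism over $X^\circ$. Denote infinite cyclic covers by a tilde. The homotopy pushout of Lemma~\ref{lem:excision} lifts to these covers, so
\[
\Phi_M(X,f)\simeq K_M(\wt X,\wt B)\simeq K_M(X_0\times\RR,\partial\wt B).
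\]

The operator $T$ is homotopic to the identity on $K_M(X_0\times\RR)$. The boundary $\partial B$ is the union of the faces $B_i$ lying over the $D_i$. On an intersection of faces that includes $B_i$, rotation of the direction normal to $D_i$ is a circle action commuting with $M$, for which $f/|f|$ has weight $m_i$. On the infinite cyclic cover it lifts to an $M$-homotopy from the identity to the $m_i$th power of the deck transformation. The result follows by Mayer--Vietoris, with $k$ a common multiple of the $m_i$.
\end{proof}

The next lemma reconstructs a quasi-unipotent action from fixed points. For $(k,[n])\in I$, map $\ZZ^{n+1}$ to $\ZZ$ by $c\mapsto k\sum_jc_j$. With the transition maps used for $L^\theta_{k,n}$, this is an $I^{\mathrm{op}}$-diagram of groups over $\ZZ$.

\begin{lem}\label{lem:reconstruct}
Let $\Psi$ be a spectrum with an automorphism $T$. Suppose that every element of $\pi_*\Psi$ is killed by a power of some $T^k-1$. Then the forgetful map
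\[
\colim_I\Psi^{h\ZZ^{n+1}}\lra\Psi
\]
is an equivalence.
\end{lem}

\begin{proof}
Both sides preserve colimits in $\Psi$, because the tori $B\ZZ^{n+1}$ are finite complexes. Suppose first that $\Psi=\Sigma^\infty_+(\ZZ/l)$. For $k$ divisible by $l$ the action of $\ZZ^{n+1}$ is trivial, so $\Psi^{h\ZZ^{n+1}}=\Map((S^1)^{n+1},\Psi)$. The claim then follows from Lemma~\ref{lem:split}.

In general there is an exact triangle $\Psi'\to\Psi\to\Psi''$, where $\Psi'$ lies in the localizing subcategory generated by the $\Sigma^\infty_+(\ZZ/l)$ and $\Psi''$ is right orthogonal to them. The latter condition says that every $T^l-1$ is invertible on $\Psi''$. But $\Psi'$ and $\Psi$ satisfy the hypothesis of the lemma, hence so does $\Psi''$. Thus $\Psi''=0$.
\end{proof}

\subsection{Hypersurfaces}

Keep $X$ affine, and write $\Phi=\Phi_M(X,f)$. Consider the $I^{\mathrm{op}}$-diagram of affine $G$-schemes
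\[
Y_{k,n}=\{(x,a)\in X\times V_n:f(x)=w_k(a)\}.
\]
We usually omit the indices. Let $Y_0=X_0\times Z_n$ be the closed subset where $w_k=0$, and let $Y^\circ$ be its complement. The group $H_{k,n}$ acts on $Y$ and preserves $Y_0$.

\begin{prop}\label{prop:algebra}
There is an equivalence $\Kv(\MF_G(X,f))\simeq\colim_IK_M(Y,Y^\circ)$, natural in $(X,f)$ and compatible with $T$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:koszul}, we have localization sequences
\[
\Perf_G(Y\onn Y_0)\lra\Db_G(Y\onn Y_0)\lra\MF_G(X,f)\otimes_\Lambda\cA_{k,n},
\]
natural in $I$ and equivariant for $H_{k,n}$. By \eqref{eq:supports}, $\Kt$ of the first term is $K_M(Y,Y^\circ)$. So it suffices to show that $\Kt$ of the middle term has zero colimit.

Pushforward to $X\times V_n$ is natural in $I$, as in the proof of Proposition~\ref{prop:periodization}. By \eqref{eq:devissage} and the smoothness of $X\times V_n$, it gives an equivalence
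\[
\Kt(\Db_G(Y\onn Y_0))\simeq\Kt(\Perf_G(X\times V_n\onn X_0\times Z_n)).
\]
The right side is the fiber of $E(V_n)\to E(V_n^\circ)$, where $E(U)=\Kt(\Perf_G(X\times U\onn X_0\times U))$. Its colimit over $\Delta^{\mathrm{op}}$ vanishes by Lemma~\ref{lem:split}.
\end{proof}

By the last assertion of Theorem~\ref{thm:comparison}, the operator $T$ on $K_M(Y,Y^\circ)$ is now purely topological. It is pullback along $Y\times L^1\to Y$, $(x,a,c)\mapsto(x,e(c)a)$, followed by the inverse of pullback along the projection.

\begin{prop}\label{prop:topology}
There is an equivalence $\colim_IK_M(Y,Y^\circ)\simeq\Phi$, natural in $(X,f)$ and compatible with $T$.
\end{prop}

\begin{proof}
Consider the homomorphisms of monoids
\[
\RR_{\ge0}\times\RR\lra R:=\RR_{\ge0}\times(\RR/\ZZ)\lra\CC,\qquad(r,\theta)\mapsto re^{2\pi i\theta}.
\]
Their $(n+1)$st powers map to $V_n$. Pulling back to $Y$ gives $I^{\mathrm{op}}$-diagrams $W\to Y'\to Y$. Let $W^\circ$ be the preimage of $Y^\circ$ in $W$.

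\emph{Step 1: the comparison map.} Define $q\colon W\to\wt X$ by $q(x,r,\theta)=(x,k\sum_j\theta_j)$. It is compatible with all transition maps. The fiber over $(x,\vartheta)$ is
\[
\{r\in\RR_{\ge0}^{n+1}:\textstyle\prod_jr_j=|f(x)|^{1/k}\}\times L^\vartheta_{k,n}.
\]
The map $r\mapsto(\prod_jr_j,[r])$ is a homeomorphism from $\RR_{\ge0}^{n+1}$ to $\RR_{\ge0}\times(\RR^{n+1}/\RR(1,\dots,1))$. Indeed, it is proper, and on each ray of the orthant that starts at the boundary and is parallel to the diagonal, the product increases strictly from $0$ to $\infty$. It follows that $q$ is a trivial bundle with fiber $\RR^{2n}$. We obtain maps of diagrams
\begin{equation}\label{eq:cocone}
K_M(Y,Y^\circ)\lra K_M(Y',Y^\circ)\lra K_M(W,W^\circ)\xleftarrow[\simeq]{\ q^*\ }\Phi.
\end{equation}

\emph{Step 2: monodromy.} The translation $W\times L^1\to W$, $(x,r,\theta,c)\mapsto(x,r,\theta+c)$, is a map of $I^{\mathrm{op}}$-diagrams. It covers the map $Y\times L^1\to Y$ that defines $T$. Under $q$ it also covers the deck transformation of $\wt X$, since $k\sum_jc_j=1$. So the composite \eqref{eq:cocone} is compatible with $T$.

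\emph{Step 3: the first arrow.} Its fiber is $K_M(Y,Y')$. The map $Y'\to Y$ is proper and is a homeomorphism over $Y^\circ$. The preimage of $Y_0$ is $X_0\times\partial(R^{n+1})$. The inclusions $Z_n\subset V_n$ and $\partial(R^{n+1})\subset R^{n+1}$ are homotopy equivalences, so Lemma~\ref{lem:excision} gives natural equivalences
\[
K_M(Y,Y')\simeq K_M(X_0\times Z_n,X_0\times\partial(R^{n+1}))\simeq K_M(X_0\times V_n,X_0\times R^{n+1}).
\]
The colimit over $\Delta^{\mathrm{op}}$ vanishes by Lemma~\ref{lem:split}, applied to $R\to\CC$. Thus the first arrow of \eqref{eq:cocone} is an equivalence on colimits.

\emph{Step 4: the second arrow.} The map $W\to Y'$ is a covering with group $\ZZ^{n+1}$, and $q$ is equivariant for the homomorphism $c\mapsto k\sum_jc_j$. Hence $K_M(Y',Y^\circ)\simeq\Phi^{h\ZZ^{n+1}}$, naturally in $I$, and the second arrow is the forgetful map. It is an equivalence on colimits by Proposition~\ref{prop:quasiunipotent} and Lemma~\ref{lem:reconstruct}.
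\end{proof}

\begin{thm}\label{thm:main}
For every smooth locally affine $G$-scheme $X$ and every invariant function $f$, there is a natural equivalence $\Kv(\MF_G(X,f))\simeq\Phi_M(X,f)$ compatible with $T$.
\end{thm}

\begin{proof}
The affine case is the combination of the last two propositions. In general, let $U\subseteq X$ be an invariant open subset with complement $C$. Then
\[
\Db_G(X_0\onn C)\lra\Db_G(X_0)\lra\Db_G(U_0)
\]
is a $\CC[u]$-linear localization sequence whose first term depends only on a neighborhood of $C$. This persists after inverting $u$. By Theorem~\ref{thm:general}(1), the functor $\Kv(\MF_G(-,f))$ therefore satisfies Mayer--Vietoris for invariant open covers. So does $\Phi_M(-,f)$. Both are thus limits of their values on the finite intersections of an invariant affine cover, and the natural equivalence on affine schemes extends.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:isolated}]
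By finite determinacy, we may assume that $f$ is a polynomial. Let $X$ be an affine neighborhood of $0$ containing no other critical point. Completion $\MF(X,f)\to\MF(\CC[[x_1,\dots,x_N]],f)$ is a $\Lambda$-linear Morita equivalence: the stabilized residue field generates both sides and has the same endomorphism algebra in each \cite[\S\S4--5]{Dyc}.

Over an open set without critical points, $\wt X$ is a manifold with boundary whose interior is $\wt X^\circ$, so the relative $K$-theory vanishes. By Mayer--Vietoris, we may compute $\Phi$ on a Milnor tube around $0$. There $\wt X$ is contractible, and $\wt X^\circ$ is the infinite cyclic cover of the Milnor fibration. Thus $\Phi\simeq\Sigma^{-1}\wt K(F)$. The last statement holds because $F$ is a bouquet of $(N-1)$-spheres \cite{Mil}.
\end{proof}

\begin{rem}\label{rem:kummer}
If $\Psi$ has trivial monodromy, then $\colim_k\Psi^{hk\ZZ}\simeq\Psi\oplus\Sigma^{-1}\Psi_{\mathbb Q}$. So passing to all ramified covers does not recover $\Psi$. The simplicial direction in Lemma~\ref{lem:reconstruct} removes the extra summand.
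\end{rem}

\subsection{Complete intersections}

In this subsection, $Y$, $s\colon Y\to E$, $Z$, $Y^\circ$ and $Y^{\log}$ are as in Theorem~\ref{intro:ci}. Let $i\colon Z\to Y$ be the inclusion, and let $S(E)$ be the unit sphere.

\begin{lem}\label{lem:gysin}
There is a canonical equivalence $\Kt(\Perf_G(Z))\simeq K_M(Y,Y^{\log})$. It identifies the pushforward
\[
i_*\colon\Kt(\Perf_G(Z))\lra\Kt(\Perf_G(Y\onn Z))\simeq K_M(Y,Y^\circ)
\]
with restriction along $Y^\circ\subseteq Y^{\log}$.
\end{lem}

\begin{proof}
Let $\cY=\{(y,t,\xi)\in Y\times\Af^1\times E:s(y)=t\xi\}$ be the deformation to the normal bundle. The equation $\xi=0$ defines a regular embedding $Z\times\Af^1\subseteq\cY$, with complement $\cY^\circ$. Pullback to $Z\times\Af^1$ followed by pushforward gives, by \eqref{eq:supports}, a map
\[
\gamma\colon\Kt(\Perf_G(Z))\lra K_M(\cY,\cY^\circ).
\]
Its restriction to $t=1$ is $i_*$. Its restriction to $t=0$ is pushforward along the zero section of $Z\times E$, and this is an equivalence by Lemma~\ref{lem:graded}. Indeed, $\Perf_G(Z\times E\onn Z)$ is generated by the pushforwards of equivariant vector bundles on $Z$, with morphism complexes $\bigoplus_j\Hom_Z(P,P'\otimes\bigwedge^jE)^G[-j]$ graded by $j$.

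Let $\cY_+$ and $\cY_+^\circ$ be the subsets where $t\in\RR_{\ge0}$. Since $t|\xi|=|s(y)|$ on $\cY_+$, the point $y$ and the number $\delta=|\xi|-t$ determine $t$ and $|\xi|$. Decreasing $\delta$ retracts $\cY_+$ onto $\{\delta\le0\}\cong Y\times(-\infty,0]$. Setting $v=\xi/|\xi|$ gives
\[
\cY_+^\circ\cong\{(y,v,\delta)\in Y^{\log}\times\RR:s(y)\ne0\text{ or }\delta>0\}.
\]
So the projections $\cY_+\to Y$ and $\cY_+^\circ\to Y^{\log}$ are $M$-homotopy equivalences, and $\gamma$ induces a map to $K_M(Y,Y^{\log})$. Under this identification, restriction to $t=1$ is restriction along $Y^\circ\subseteq Y^{\log}$. Restriction to $t=0$ is the equivalence $K_M(Y,Y^{\log})\simeq K_M(Z,Z\times S(E))$ of Lemma~\ref{lem:excision}. Both assertions follow.
\end{proof}

\begin{thm}\label{thm:ci}
There is a canonical exact triangle
\[
K_M(Y^{\log},Y^\circ)\lra\Kt(\Ds_G(Z))\xrightarrow{\ i_*\ }\Kt(\Ds_G(Y))\xrightarrow{+1}.
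\]
\end{thm}

\begin{proof}
Apply the octahedral axiom to
\[
\Kt(\Perf_G(Z))\xrightarrow{\ i_*\ }\Kt(\Perf_G(Y\onn Z))\lra\Kt(\Db_G(Y\onn Z)).
\]
The first map has cofiber $K_M(Y^{\log},Y^\circ)$ by Lemma~\ref{lem:gysin}. The composite has cofiber $\Kt(\Ds_G(Z))$ by \eqref{eq:devissage}. The second map has cofiber $\Kt(\Ds_G(Y))$, by localization and the smoothness of $Y^\circ$.
\end{proof}

We record three special cases.

\begin{enumerate}
\item Let $G=\Gm$ act on $Y=\CC^N$ with positive weights, and let $s=(f_1,\dots,f_c)$ be a homogeneous regular sequence of arbitrary positive degrees. Both $Y$ and $Z$ are equivariantly contractible, so Lemma~\ref{lem:excision} gives $K_{S^1}(Y^{\log})\simeq K_{S^1}(S(E))$. We obtain the triangle of \cite[Theorem 1.1]{BD}, with no condition on the degrees:
\[
\Kt(\Ds_{\Gm}(Z))\lra K_{S^1}(\CC^c\smallsetminus\{0\})\lra K_{S^1}(\CC^N\smallsetminus Z)\xrightarrow{+1}.
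\]
\item Let $f\ne0$ be quasihomogeneous of degree $km$. Take $Y=\{f=z^k\}$ with $z$ of weight $m$, and $s=z$. Then $Y^{\log}=S^1\times_{\mu_m}f^{-1}(\RR_{\ge0})$, so the first term is $K_{\mu_m}(\CC^N,F_f)$. This is \cite[Theorem 1.2]{BD}.
\item Let $f$ be any invariant non-zero-divisor on a smooth affine $G$-scheme $X$. Take $Y=\{f=z^k\}$ with $z$ invariant, and $s=z$. Then $Y^{\log}=\wt X/k\ZZ$. Together with Theorem~\ref{thm:main}, this gives an ungraded counterpart of the previous triangle:
\[
\Kv(\MF_G(X,f))^{hk\ZZ}\lra\Kt(\MF_G(X,f))\lra\Kt(\MF_G(X\times\Af^1,f-z^k))\xrightarrow{+1}.
\]
\end{enumerate}

\subsection{Examples}

\begin{exm}\label{ex:BD}
Let $f$ be quasihomogeneous of degree $d$ on $X=\CC^N$. In $\MF^\ZZ(f)$ one has $[2]=(d)$, so reducing the grading modulo $d$ gives a fully faithful functor
\[
\MF^\ZZ(f)\otimes\Lambda\lra\MF_{\mu_d}(X,f).
\]
It is a Morita equivalence, because $[X_0/\mu_d]\to[X_0/\Gm]$ is a $\Gm$-torsor, and pullbacks generate the coherent complexes on such a torsor. The circle action identifies $\wt X$ with $f^{-1}(\RR_{\ge0})\times\RR$, so $(\wt X,\wt X^\circ)\simeq(\CC^N,F_f)$. Proposition~\ref{prop:periodization} and Theorem~\ref{thm:main} now give
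\[
\Kt(\MF^\ZZ(f))\simeq\Kv(\MF_{\mu_d}(X,f))\simeq K_{\mu_d}(\CC^N,F_f),
\]
which recovers \eqref{eq:BD}.
\end{exm}

\begin{exm}
For $f=x^2+y^3+z^5$, we get $\pi_1\Kv(\MF(\CC^3,f))\cong\ZZ^8$. The characteristic polynomial of $T$ is the $30$th cyclotomic polynomial, whose value at $1$ is $1$. Hence $T-1$ is invertible, and $\Kt(\MF(\CC^3,f))=0$.

For the germ $f=(x^2+y^3)(x^3+y^2)$, the monodromy of the Milnor lattice has infinite order \cite{AC1}, so no grading exists in any coordinates. By Corollary~\ref{intro:isolated}, the operator $T$ on $\pi_0\Kv$ has infinite order, although it has finite order on the homotopy groups of every term $F_{k,n}$.
\end{exm}

\appendix
\section{Proof of Theorem~\ref{thm:comparison}}\label{app}

We first note that $\Kt(\cD)$ can be computed from connective $K$-theory. The cofiber of $\tau_{\ge0}\underline K(\cD)\to\underline K(\cD)$ is a filtered colimit of finite extensions of shifts of modules over the presheaf $K_0$. The map $\ZZ\to K_0$ is a Zariski local isomorphism, so $|K_0|=H\ZZ$, in which $\beta$ vanishes. The realization of the cofiber is therefore killed by inverting $\beta$.

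Let $Y$ be affine. Equivariant vector bundles on $Y$ are projective, so connective equivariant $K$-theory is the group completion of their groupoid. Passing to the underlying topological $M$-bundles gives natural maps of ring spectra
\[
\tau_{\ge0}K(\Perf_G(Y\times S))\lra K_M(Y\times S)\simeq\Map(S,K_M(Y)).
\]
By adjunction and Bott inversion, these define $\rho_Y$. Naturality and compatibility with $\ev_S$ hold by construction. For smooth $Y$, this is the map that \cite[Theorem 2.10]{HLP} proves to be an equivalence.

For singular $Y$ we use Hoyois' homotopy $K$-theory $KH_G$ of $G$-quasi-projective schemes, the motivic localization of nonconnective equivariant $K$-theory. It inverts vector bundle torsors and takes projective abstract blow-up squares to cartesian squares \cite[Theorem 1.3]{Hoy2}. The motivic localization can be computed on affine $G$-schemes \cite[Proposition 3.16]{Hoy1}. There all vector bundle torsors split, and the $\Af^1$-localization of $K$-theory is already a Nisnevich sheaf \cite{KR}. So the two localizations agree on affine $G$-schemes. Put
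\[
\EuScript E(Y)=|S\mapsto KH_G(Y\times S)|[\beta^{-1}].
\]
Since $|-|$ inverts $\Af^1$-equivalences, we have $\EuScript E(Y)\simeq\Kt(\Perf_G(Y))$ for affine $Y$. Both $\EuScript E$ and $K_M$ invert vector bundle torsors and satisfy descent for abstract blow-ups, the latter by Lemma~\ref{lem:excision}.

Every $G$-quasi-projective $Y$ admits a vector bundle torsor with affine total space \cite[Proposition 2.20]{Hoy1}, and every map to $Y$ from an affine $G$-scheme lifts to it. Taking its \v{C}ech nerve shows that $\EuScript E$ and $K_M$ are right Kan extended from affine $G$-schemes. Hence $\rho$ extends to a natural transformation $\EuScript E\to K_M$. It is an equivalence for smooth $Y$, since the torsor is then smooth and affine. It is an equivalence for all $Y$ by equivariant resolution of singularities and induction on dimension.

This proves the theorem for affine $Y$. The locally affine case follows because both sides satisfy Mayer--Vietoris for invariant open covers. \qed

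\end{document}
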